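\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}

\title{Averaging with several invariant measures for the fast motion:
arbitrary bifurcations and a criterion for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a slow motion in $\R^d$ driven by a fast finite Markov chain whose ergodic
classes depend on the slow variable. In the presence of diffusion, the system has a Markov
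limit whenever the chains admit a positive invariant distribution that depends continuously
on the parameter. The rates need only be measurable, and the classes may merge and split on
arbitrary sets. For a bifurcation across a smooth surface, with or without diffusion, we
give a necessary and sufficient condition for convergence on the open book. In the
one-dimensional setting of Freidlin and Koralov, this criterion requires no assumption on
how the rates vanish.
\end{abstract}

\section{Introduction}

Let the slow variable $z^\eps_t\in\R^d$ be governed by the equation
\begin{equation}\label{sde}
dz^\eps_t=v(\xi^\eps_t,z^\eps_t)\,dt+\varkappa\,dW_t,\qquad \varkappa\in\{0,1\},
\end{equation}
where the fast variable $\xi^\eps_t\in\{1,\dots,n\}$ jumps from $i$ to $j$ at the rate
$q_{ij}(z^\eps_t)/\eps$. If the coefficients are regular and the generator
$Q(z)=(q_{ij}(z))$ is irreducible for every $z$, the limit as $\eps\downarrow0$ is found by
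averaging $v$ with respect to the invariant distribution $\mu(z)$; see
\cite[Chapter 7]{FW}.

When the ergodic classes of $Q(z)$ change with $z$, the limit has to remember the class of
the fast variable. A general principle (see \cite{Fr}) suggests that it should be a Markov
process on the set of ergodic invariant measures. Freidlin and Koralov \cite{FK} proved
this in the following case: $d=1$, the chain is irreducible for $z<0$ and has two classes
for $z\geq0$, and
\begin{equation}\label{same}
q_{ij}(z)-q_{ij}(0)\sim \overline q_{ij}\,\varphi(z)\quad\text{as }z\uparrow0,
\qquad \overline q_{ij}>0,\quad i\ne j,
\end{equation}
with a single function $\varphi$. Their limit lives on a graph with three edges, and they
indicate that an open book should replace the graph when $d>1$. We strengthen their
theorems in two ways.

The first result, Theorem~\ref{general}, concerns $\varkappa=1$, any dimension, and bounded
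measurable $Q$ and $v$. Its only further hypothesis is that $\mu(z)Q(z)=0$ for some
continuous positive probability vector $\mu(z)$, which is a consequence of (\ref{same}) in
the setting of \cite{FK}. Nothing is assumed about the number of classes, the sets on which
they change, or the speeds at which the rates vanish. We describe the limit explicitly. The
law of the slow path, jointly with finitely many values of the fast variable, converges in
total variation. The diffusion on an open book is a special case.

The second result identifies the exact condition that should replace (\ref{same}). Keep the
other assumptions of \cite{FK} and drop (\ref{same}). Then the processes on the graph
converge \emph{if and only if the invariant distribution of the generator}
\[
\int_{-\delta}^0(\delta+z)^{\varkappa}\,Q(z)\,dz
\]
\emph{has a limit as $\delta\downarrow0$.} This may happen when $\mu(z)$ has no limit at
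zero, and it may fail for infinitely smooth rates. Theorems~\ref{nodiff} and \ref{diff}
prove the criterion in every dimension and for any number of classes. They need a
regularity condition along the surface if $d>1$, and a comparability condition on the rates
if there are more than two classes. An example shows that the latter cannot be omitted.

Graphs and open books were introduced into averaging theory by Freidlin and Wentzell
\cite{FW93,FW04}. The closest multidimensional result known to us is due to Marconi
\cite{Ma}. He obtains a Kirchhoff condition on a smooth Riemannian open book from switching
in a shrinking collar, with rates equal to a scalar profile times a fixed matrix. His pages
may carry different metrics, while in (\ref{sde}) the diffusion coefficient does not depend
on the fast variable, so neither result contains the other. Other models with a non-ergodic
fast component are studied in \cite{GOPS,Ka}.

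As in the last step of the proof in \cite{FK}, we remove the drift by the Girsanov theorem
and condition on the Wiener path. We do this on the whole time interval. The first result
then rests on an adiabatic theorem for Markov chains that needs neither a spectral gap nor
a continuous spectral projection. Its Lyapunov function is a variant of the weighted sums
of ordered coordinates used by Hendrickx and Tsitsiklis \cite{HT}. The second result rests
on a Tauberian theorem. There we borrow the rescaling method from the spectral theory of
strings (see \cite{EKT}) and use the Phragm\'en--Lindel\"of principle in the spirit of
Bennewitz \cite{Be}.

\section{The fast-slow system}\label{system}

The functions $q_{ij}$ and $v$ are always bounded and Borel, and
$q_{ii}=-\sum_{j\ne i}q_{ij}$. Distributions are row vectors. The norm $|\cdot|$ of such a
vector is its $\ell^1$ norm, and the norm of a matrix is the largest norm of its rows. We
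write $X_t=(\xi_t,z_t)$ for the process on $M=\{1,\dots,n\}\times\R^d$ and $\PP^\eps$ for
its law. The initial point $x\in M$ is omitted from the notation.

For $\varkappa=0$ we take $v$ to be Lipschitz in $z$, and $X_t$ is the usual piecewise
deterministic process. For $\varkappa=1$ we use the following construction. Given a
continuous path $z_t$, let $U^\eps(s,t)$ be the transition matrices of the inhomogeneous
chain with generator $Q(z_t)/\eps$. Under $\tilde\PP^\eps$, let $z_t$ be a Wiener process
and let $\xi_t$, conditionally on the path $z$, be this chain. Then $z_t$ is a Wiener
process in the filtration $\cF_t$ of $X_t$. For a bounded progressive process $b$, put
\[
\cE_{s,t}(b)=\exp\Big(\int_s^t b_u\cdot dz_u-\frac12\int_s^t b_u\cdot b_u\,du\Big).
\]
By the Girsanov theorem, $d\PP^\eps=\cE_{0,T}(v(X))\,d\tilde\PP^\eps$ on $\cF_T$. For each
$p<\infty$ these densities are bounded in $L^p$ uniformly in $\eps$.

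The first result uses a single assumption.

\medskip\noindent
{\bf (A)} There is a continuous function $\mu$ on $\R^d$, whose values are probability
vectors with positive entries, such that $\mu(z)Q(z)=0$.
\medskip

The second result does not use (A). It concerns the following geometry.

\medskip\noindent
{\bf (B0)} $G$ is the closure of an open set with $C^2$ boundary $\Gamma$, and
$D=\R^d\setminus G$. The matrix $Q(z)$ is continuous in $z$ and irreducible for $z\in D$.
For $z\in G$, the states split into fixed ergodic classes $R_1,\dots,R_k$, $k\geq2$.
\medskip

In this case, $\mu(z)$ denotes the invariant distribution for $z\in D$. For $z\in G$, let
$(\nu_i(z))_{i\in R_l}$ be the invariant distribution on $R_l$; if (A) is not assumed, we
put $\mu=\nu/k$ on $G$. Let $r(z)$ be the signed distance to $\Gamma$, positive in $D$, and
let $\nn=\nabla r$. A point $y+r\nn(y)$ near $y\in\Gamma$ is written as $(y,r)$. The rates
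of exchange between the classes are
\[
q^{ll'}=\sum_{i\in R_l,\,j\in R_{l'}}(q_{ij}+q_{ji}),\quad l\ne l',\qquad
q=\sum_{l<l'}q^{ll'}.
\]

\noindent
{\bf (B1)} If $k\geq3$, then for each $y\in\Gamma$ there is a positive log-concave function
$\varphi$ on an interval $(0,r_0)$ such that all the ratios $q^{ll'}(y,r)/\varphi(r)$ are
bounded away from zero and infinity. (Examples are $r^\alpha$ and $\exp(-r^{-\alpha})$,
$\alpha>0$.)

\smallskip\noindent
{\bf (B2)} If $d\geq2$, then for each $y\in\Gamma$ and $i,j$ in different classes,
$q_{ij}(y',r)-q_{ij}(y,r)=o(q(y,r))$ as $y'\to y$, $r\downarrow0$.

\smallskip\noindent
{\bf (B3)} If $\varkappa=0$, then $v^\perp_i(z):=-v(i,z)\cdot\nn(z)>0$ on $\Gamma$ for all
$i$. Moreover, the fields $\overline v_0=\sum_i\mu_iv(i,\cdot)$ in $D$ and
$\overline v_l=\sum_{i\in R_l}\nu_iv(i,\cdot)$ in $G$ have unique forward trajectories.
(Uniqueness holds if $Q$ is locally Lipschitz, or if $d=1$ and $v>0$.)
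\medskip

The assumptions of \cite{FK} other than (\ref{same}) imply (B0)--(B3). For $y\in\Gamma$ and
small $\delta>0$, let $\mu^\delta(y)$ be the invariant distribution of the irreducible
generator
\[
Q^\delta(y)=\int_0^\delta(\delta-r)^\varkappa\,Q(y,r)\,dr .
\]
The criterion for convergence will be the following condition.

\medskip\noindent
{\bf (C)} The limit $\pi(y)=\lim_{\delta\downarrow0}\mu^\delta(y)$ exists for each
$y\in\Gamma$.
\medskip

\noindent
The limit may have zero entries. When (C) holds, we put
$\overline\pi_l(y)=\sum_{i\in R_l}\pi_i(y)$.

\section{The limiting process}\label{limit}

Fix a continuous path $z_t$. For $s<t$, join $i\ne j$ by an edge if
$\int_s^t(q_{ij}+q_{ji})(z_u)\,du>0$, and let $\cP(s,t)$ be the partition of the states
into the connected components, called blocks. The chain cannot leave a block of $\cP(s,t)$
during $[s,t]$. The graphs are monotone in the interval, so they stabilize as $s\uparrow t$
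and as $t\downarrow s$. Denote the resulting partitions by $\cP(t-)$ and $\cP(s+)$. Let
$\Pi(t)$ be the matrix with
\[
\Pi_{ij}(t)=\mu_j(z_t)\Big/\sum_{j'\in B}\mu_{j'}(z_t)
\]
if $i,j$ lie in the same block $B$ of $\cP(t-)$, and with zero entries otherwise.

\begin{lemma}\label{adiab}
Suppose that $\mu(z_s)$ is continuous in $s\in[0,t]$, has positive entries, and is invariant
for $Q(z_s)$. Then $U(s,t)=\lim_{\eps\downarrow0}U^\eps(s,t)$ exists for all $s\in[0,t]$.
It is the unique right-continuous function of $s$ such that $U(t,t)=I$ and
\begin{equation}\label{rule}
U(s,t)=\Pi(s')\,U(s',t)\quad\text{whenever }s<s'\leq t\text{ and }\cP(s,s')=\cP(s'-).
\end{equation}
For $s<t$, the $i$-th row of $U(s,t)$ depends only on the block of $\cP(s+)$ containing $i$.
\end{lemma}

\begin{proof}
We start with uniqueness. Given two solutions, let $s'$ be the infimum of those $s$ for
which they agree on $[s,t]$. They agree at $s'$ by right continuity. If $s'>0$, then by
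(\ref{rule}) they also agree immediately to the left of $s'$, a contradiction.

Let $u^\eps(s)$ be a column of $U^\eps(s,t)$. Its entries lie in $[0,1]$, and it solves
$\eps\dot u=-Q(z_s)u$. Fix $s'\in[0,t]$ and $\gamma\in(0,1]$. Put $p=\mu(z_{s'})$,
$p_*=\min_i p_i$, and
\[
H(u)=\sum_ip_iu_i+\frac\gamma2\sum_{i,j}p_ip_j|u_i-u_j|.
\]
We claim that, in a neighborhood of $s'$ independent of $\eps$, every solution satisfies
\begin{equation}\label{lyap}
\eps\frac{d}{ds}H(u)\geq\frac{\gamma p_*}{2}\sum_{i\ne j}\mu_i(z_s)q_{ij}(z_s)|u_i-u_j|
\quad\text{for almost all }s.
\end{equation}
Indeed, $\eps\,dH/ds=-\sum_i\mu_ic_i(Qu)_i$ almost everywhere, where
\[
c_i=\frac{p_i}{\mu_i(z_s)}\Big(1+\gamma\sum_jp_j\,\mathrm{sgn}(u_i-u_j)\Big),
\qquad \mathrm{sgn}\,0=0 .
\]
If $u_i>u_j$, the bracket for $i$ exceeds the bracket for $j$ by at least $2\gamma p_*$.
Choose the neighborhood so that $|p_i/\mu_i(z_s)-1|\leq\gamma p_*/4$ for all $i$. Then
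$u_i>u_j$ implies $c_i-c_j\geq\gamma p_*$. Since $\mu$ is invariant, the flux
$F(C)=\sum_{i\in C,j\notin C}\mu_iq_{ij}$ out of a set $C$ equals the flux into it. For
$C_\theta=\{i:u_i>\theta\}$ we therefore have
\[
-\sum_i\mu_ic_i(Q\one_{C_\theta})_i
=\sum_{i\in C_\theta,\,j\notin C_\theta}c_i\mu_iq_{ij}
-\sum_{i\notin C_\theta,\,j\in C_\theta}c_i\mu_iq_{ij}\geq\gamma p_*F(C_\theta).
\]
Integration over $\theta\in[\min u,\max u]$ gives (\ref{lyap}).

Cover $[0,t]$ by finitely many such neighborhoods. We obtain
\[
\int_0^t\sum_{i\ne j}q_{ij}(z_s)|u^\eps_i-u^\eps_j|\,ds\leq C\eps .
\]
By the equation, the variation of $u^\eps$ is thus bounded uniformly in $\eps$. By Helly's
theorem, each sequence $\eps\downarrow0$ has a subsequence along which $u^\eps$ converges
at every point to a function $u$ of bounded variation. The same estimate gives
$q_{ij}(z_s)|u_i(s)-u_j(s)|=0$ almost everywhere. Hence $u(s+)$ is constant on the blocks
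of $\cP(s+)$, and $u(s-)$ is constant on the blocks of $\cP(s-)$.

For $s<s''$, the value $u_i(s)$ lies between the minimum and the maximum of $u(s'')$ over
the block of $\cP(s,s'')$ containing $i$. Letting $s''\downarrow s$, we get $u(s)=u(s+)$.
If $\cP(s,s')=\cP(s'-)$, then letting $s''\uparrow s'$ gives $u(s)=u(s'-)$.

It remains to compute $u(s'-)$. Let $B$ be a block of $\cP(s'-)$. Immediately to the left
of $s'$, the vectors $\pm\one_Bu^\eps$ solve the same equation as $u^\eps$. By (\ref{lyap}),
\[
\pm\sum_{i\in B}p_iu_i(s'-)\leq H(\pm\one_Bu(s'-))\leq H(\pm\one_Bu(s'))
\leq\pm\sum_{i\in B}p_iu_i(s')+\gamma .
\]
As $\gamma$ is arbitrary, $u(s'-)=\Pi(s')u(s')$. Thus every subsequential limit of $U^\eps$
has the stated properties, and convergence follows from uniqueness.
\end{proof}

We now define the limit for $\varkappa=1$ under (A). By Blumenthal's law, for a Wiener path
starting at $z$ the partition $\cP(0+)$ is almost surely equal to a non-random partition
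$\cP_z$. If the ergodic classes are constant near $z$, they are the blocks of $\cP_z$. Put
\[
S=\{(B,z):B\in\cP_z\},\qquad
\overline v(B,z)=\frac{\sum_{i\in B}\mu_i(z)v(i,z)}{\sum_{i\in B}\mu_i(z)},
\]
and define $h:M\to S$ by $h(i,z)=(B,z)$, where $i\in B\in\cP_z$.

Under $\tilde\PP$, let $z_t$ be a Wiener process and let $\xi_t$, conditionally on $z$, be
a Markov chain with transition matrices $U(s,t)$. Only the finite-dimensional distributions
of $\xi_t$ are specified. Put $Y_t=h(X_t)$. Given $z_t$, the law of the reversed path
$(z_{t-s})_{s\leq t'}$, $t'<t$, is absolutely continuous with respect to the Wiener measure.
So $\cP(t-)=\cP_{z_t}$ almost surely for each $t>0$. It follows that $Y_t$ has a predictable
modification: its first coordinate is the limit of the block of $\cP(s,t)$ containing
$\xi_s$, as $s<t$ runs through the dyadic approximations of $t$. The law of the limiting
process is
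\begin{equation}\label{law}
d\PP=\cE_{0,T}(\overline v(Y))\,d\tilde\PP\quad\text{on }\cF_T .
\end{equation}
In particular, $dz_t=\overline v(Y_t)\,dt+dW_t$ under $\PP$. The rates enter this
construction only through $\mu$ and the sets $\{q_{ij}+q_{ji}>0\}$.

\medskip
Next suppose that (B0) holds. Then $S$ is the open book formed by $\overline D$ (page $0$)
and $k$ copies of $G$ (pages $1,\dots,k$), glued along $\Gamma$. The distance is Euclidean
within a page. Between different pages, it is the length of the shortest broken line
through a point of $\Gamma$. Let $\overline\pi(y)$, $y\in\Gamma$, be any measurable family
of distributions on $\{1,\dots,k\}$. For $s<t$, $z_t\notin\Gamma$ and $j\in R_l$, put
\begin{equation}\label{book}
U_{ij}(s,t)=\begin{cases}
\mu_j(z_t),& z_t\in D,\\
\one_{R_l}(i)\,\nu_j(z_t),& z_u\in G\text{ for all }u\in[s,t],\\
\overline\pi_l(z_g)\,\nu_j(z_t)&\text{otherwise, where }g=\sup\{u<t:z_u\in D\}.
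\end{cases}
\end{equation}
If (A) also holds, this is the matrix of Lemma~\ref{adiab} with
$\overline\pi_l=\sum_{i\in R_l}\mu_i$, as one sees by applying (\ref{rule}) at $s'=t$ and
then at $s'=g$. With or without (A), we define $\tilde\PP$ and $\PP$ from (\ref{book}) as
above, and call $Y_t$ the \emph{diffusion on $S$ with weights $\overline\pi$}. Under
$\tilde\PP$, each excursion of $z$ into the interior of $G$ chooses its page independently,
according to the value of $\overline\pi$ at its starting point. Thus $Y_t$ has a continuous
modification. The next lemma shows that it satisfies the gluing condition found in
\cite{FK} for $d=1$, $k=2$.

\begin{lemma}\label{glue}
Let $f$ be a continuous function on $S$ given on page $l$ by $f_l\in C^2_c(\R^d)$. Suppose
that
\begin{equation}\label{gluing}
\partial_\nn f_0=\sum_{l=1}^k\overline\pi_l\,\partial_\nn f_l\quad\text{on }\Gamma .
\end{equation}
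Then $f(Y_t)-\int_0^t(\frac12\Delta f+\overline v\cdot\nabla f)(Y_s)\,ds$ is a martingale
under $\PP$.
\end{lemma}

\begin{proof}
Subtracting $f_0(z)$, we may assume that $f_0=0$. We first work under $\tilde\PP$. By the
It\^o--Tanaka formula, $N^l_t=(f_l\one_G)(z_t)$ is a continuous semimartingale whose part
of finite variation has the differential
$\frac12(\one_G\Delta f_l)(z_t)\,dt-\frac12\partial_\nn f_l(z_t)\,d\ell_t$, where $\ell$ is
the local time on $\Gamma$. It vanishes when $z_t\in\overline D$.

Let $g_t=\sup\{u<t:z_u\in\overline D\}$, with $\sup\emptyset=0$. For a bounded predictable
$\beta$, the balayage formula \cite[Chapter VI, \S4]{RY} states that
$\beta_{g_t}N^l_t=\beta_0N^l_0+\int_0^t\beta_{g_s}\,dN^l_s$. Take
$\beta^l_s=\overline\pi_l(z_s)\one_\Gamma(z_s)$ for $s>0$, and let $\beta^l_0$ indicate
whether the initial page is $l$. Then $\sum_l\beta^l_{g_t}N^l_t$ is the conditional
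expectation of $f(Y_t)$ given $z$. Since $g_s=s$ for $d\ell$-almost all $s$, the local time
terms in this sum cancel by (\ref{gluing}). Hence
$\tilde\EE f(Y_t)=f(Y_0)+\frac12\tilde\EE\int_0^t\Delta f(Y_s)\,ds$. By the Markov property,
$f(Y_t)-\frac12\int_0^t\Delta f(Y_s)\,ds$ is a martingale.

Its covariation with $z$ is absolutely continuous and has the derivative $\nabla f(Y_t)$
when $z_t\notin\Gamma$, that is, for almost all $t$. The Girsanov theorem completes the
proof.
\end{proof}

Finally, let $\varkappa=0$ and assume (B0) and (B3). The \emph{flow on $S$ with weights
$\overline\pi$} follows the field $\overline v_l$ on page $l$. On arriving at $y\in\Gamma$
from $D$, it passes to page $l$ with probability
\begin{equation}\label{branch}
p_l(y)=\frac{\overline\pi_l(y)\,\overline v^\perp_l(y)}
{\sum_{l'}\overline\pi_{l'}(y)\,\overline v^\perp_{l'}(y)},\qquad
\overline v^\perp_l=\sum_{i\in R_l}\nu_iv^\perp_i .
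\end{equation}

\section{A lemma on convergence of processes}

This section reduces the case $\varkappa=1$ to the convergence of $U^\eps$. The density
$\cE_{0,T}(v(X))$ is in general not close to $\cE_{0,T}(\overline v(Y))$, because fast
oscillations do not cancel in a stochastic integral. We show that they do cancel after
conditioning on the slow path and on finitely many values of $\xi$.

\begin{lemma}\label{drift}
Let $\varkappa=1$, and let $U$ be given by Lemma~\ref{adiab} under {\rm(A)}, or by
{\rm(\ref{book})} under {\rm(B0)}. Fix the initial point, and suppose that
$U^\eps(s,t)\to U(s,t)$ in probability, with respect to the Wiener measure, for all $s<t$.
Then, for all $T$ and $s_1,\dots,s_m\leq T$, the law of
\begin{equation}\label{obs}
\big((z_t)_{t\leq T},\ \xi_{s_1},\dots,\xi_{s_m}\big)
\end{equation}
under $\PP^\eps$ converges in total variation to its law under $\PP$. Under {\rm(B0)}, the
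laws of $h(X_t)$ also converge weakly in $C([0,\infty),S)$.
\end{lemma}

\begin{proof}
Let $\Omega(s,t)$ be the event $\{\cP(s,t)=\cP(t-)\}$. It increases with $s$, and
$U(s,t)=\Pi(t)$ almost surely on it. Let $\beta_N(t)$ be the Wiener measure of the
complement of $\Omega((t-2T/N)^+,t)$. Then $\beta_N(t)\to0$ as $N\to\infty$, for each $t>0$.

Divide $(0,T]$ into $N$ equal intervals. In each of them choose a point where
$\sqrt{\beta_N}$ does not exceed its mean over that interval. Add the points
$0,T,s_1,\dots,s_m$. We get a grid $0=t_0<\dots<t_J=T$ with steps
$\Delta_j=t_j-t_{j-1}\leq2T/N$, and
\begin{equation}\label{grid}
\sum_j\Delta_j\sqrt{\beta_N(t_j)}\leq2\int_0^T\sqrt{\beta_N(t)}\,dt+\frac{2T(m+1)}N\to0 .
\end{equation}
For $t\in(t_{j-1},t_j]$, let $b_t=\overline v(B,z_t)$, where $B$ is the block of
$\cP(t_{j-1},t)$ containing $\xi_{t_{j-1}}$. Let $\cG_j$ be generated by
$(z_t)_{t\leq t_j}$ and $\xi_{t_0},\dots,\xi_{t_j}$. Put
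\[
L_j=\tilde\EE^\eps[\cE_{0,t_j}(v(X))\,|\,\cG_j],\qquad \overline L_j=\cE_{0,t_j}(b).
\]
The main step is to prove that
\begin{equation}\label{key}
\lim_{N\to\infty}\limsup_{\eps\downarrow0}\|L_J-\overline L_J\|_2=0,
\end{equation}
where the norm is that of $L^2(\tilde\PP^\eps)$. The constants $C$ below do not depend on
$\eps$ or $N$.

By the Markov property, $L_j=L_{j-1}\Theta_j$ with
$\Theta_j=\tilde\EE^\eps[\cE_{t_{j-1},t_j}(v(X))|\cG_j]$. Similarly,
$\overline L_j=\overline L_{j-1}\overline\Theta_j$, where
$\overline\Theta_j=\cE_{t_{j-1},t_j}(b)$ is $\cG_j$-measurable. Given $\cG_{j-1}$, both
factors have mean one and variance at most $C\Delta_j$. The martingale $L_j-\overline L_j$
has the increments
\[
(L_{j-1}-\overline L_{j-1})(\Theta_j-1)+\overline L_{j-1}(\Theta_j-\overline\Theta_j).
\]
Since $\overline L_{j-1}$ is bounded in $L^4$, the Cauchy--Schwarz inequality gives
\[
\|L_j-\overline L_j\|_2^2\leq(1+C\Delta_j)\|L_{j-1}-\overline L_{j-1}\|_2^2
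+C\sqrt{\Delta_j}\,\|\Theta_j-\overline\Theta_j\|_2 .
\]
Hence $\|L_J-\overline L_J\|_2^4\leq C\sum_j\|\Theta_j-\overline\Theta_j\|_2^2$.

Fix $j$, and write $s=t_{j-1}$, $t=t_j$. Let $I_u$ be the It\^o integral of $v(X)-b$ with
respect to $z$ over $[s,u]$. Expanding the stochastic exponentials to the first order, we get
\[
\|\Theta_j-\overline\Theta_j-\tilde\EE^\eps[I_t|\cG_j]\|_2\leq C\Delta_j .
\]
Since $\|I_t\|_4^2\leq C\Delta_j$, the complement of $\Omega(s,t)$ contributes at most
$C\Delta_j\sqrt{\beta_N(t)}$ to $\|\tilde\EE^\eps[I_t|\cG_j]\|_2^2$.

On $\Omega(s,t)$ we can drop the conditioning on $\xi_t$. To see this, let $\cH$ be
generated by $\cG_{j-1}$ and $(z_u)_{u\leq t}$, so that $\cG_j=\cH\vee\sigma(\xi_t)$. For
$s<u<t$, the conditional Markov property of $\xi$ gives
\[
\tilde\EE^\eps\Big(\one_{\Omega(s,t)}
\big|\tilde\EE^\eps[I_u|\cG_j]-\tilde\EE^\eps[I_u|\cH]\big|\Big)
\leq\tilde\EE^\eps\Big(\one_{\Omega(s,t)}|I_u|
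\sum_i\big|U^\eps_{\xi_ui}(u,t)-U^\eps_{\xi_si}(s,t)\big|\Big).
\]
On $\Omega(s,t)$ both matrices tend to $\Pi(t)$, and $\xi_u$, $\xi_s$ lie in the same block
of $\cP(t-)$. So the right side tends to zero with $\eps$. The $L^4$ bound turns this into
convergence in $L^2$. It extends to $u=t$ because $\|I_t-I_u\|_2^2\leq C(t-u)$.

Conditioning on $\cH$ commutes with the It\^o integral, so
\[
\tilde\EE^\eps[I_t|\cH]=\int_s^t\Big(\sum_iU^\eps_{\xi_si}(s,u)v(i,z_u)-b_u\Big)\cdot dz_u .
\]
The integrand is bounded and tends to zero in probability on $\Omega(s,u)$. Collecting the
estimates, we find
\[
\limsup_{\eps\downarrow0}\|\Theta_j-\overline\Theta_j\|_2^2\leq
C\Big(\Delta_j^2+\Delta_j\sqrt{\beta_N(t_j)}+\int_{t_{j-1}}^{t_j}\beta_N(u)\,du\Big).
\]
Together with (\ref{grid}), this proves (\ref{key}).

For fixed $N$, the hypothesis on $U^\eps$ shows that $\tilde\PP^\eps\to\tilde\PP$ in total
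variation on $\cG_J$. The variable $\overline L_J$ is the same function of $z$ and of the
grid values of $\xi$ for all $\eps$, and it is bounded in $L^2$. Therefore
$\overline L_J\tilde\PP^\eps\to\overline L_J\tilde\PP$ in total variation on $\cG_J$. Also,
$\tilde\PP(b_t\ne\overline v(Y_t))\leq\beta_N(t)$, so
$\overline L_J\to\cE_{0,T}(\overline v(Y))$ in $L^1(\tilde\PP)$ as $N\to\infty$. Since
$\PP^\eps=L_J\tilde\PP^\eps$ on $\cG_J$, the first assertion follows from (\ref{key}).

Under (B0), the process $h(X_t)$ can change pages only through $\Gamma$. Its modulus of
continuity is thus at most twice that of $z_t$. This gives tightness, and the
finite-dimensional distributions converge by the first assertion.
\end{proof}

\section{Lemmas on the boundary layer}

Near $\Gamma$, transitions within a class are much faster than transitions between classes.
We first study a chain on the set of classes, and then compare it with the original chain.
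The large parameter is $\lambda=1/\eps$.

Let $K(r)$, $r\in\R$, be a continuous family of $k\times k$ generators that vanishes for
$r\leq0$ and is constant for large $r$. Put $a=\sum_{l\ne l'}K_{ll'}$, and assume that for
some $c>0$
\begin{equation}\label{doeb}
K_{ll'}(r)+K_{l'l}(r)\geq c\,a(r)>0,\qquad l\ne l',\quad r>0 .
\end{equation}
We have $|K|\leq2a$. For small $\theta>0$, any two rows of $I+\theta K$ have common mass at
least $c\theta a$. Therefore
\begin{equation}\label{dobr}
|w(I+\theta K)|\leq(1-c\theta a)|w|\quad\text{for real $w$ with }\textstyle\sum_lw_l=0 .
\end{equation}

Let $r_t=r+t$ if $\varkappa=0$, and $r_t=r+W_t$ if $\varkappa=1$, with expectation $\EE_r$.
This path represents the distance to $\Gamma$ in reversed time. Put
$A_t=\int_0^ta(r_s)\,ds$, and let $\dot V_t=\lambda K(r_t)V_t$, $V_0=I$. Thus $V_t$ is the
transition matrix of the chain that runs along the path from time $t$ back to time $0$. By
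(\ref{dobr}),
\begin{equation}\label{contr}
|wV_t|\leq e^{-c\lambda A_t}|w|\quad\text{if }\textstyle\sum_lw_l=0 .
\end{equation}
Since $A_\infty=\infty$, all the rows of $V_t$ tend to one distribution $Z_\lambda$ as
$t\to\infty$. For each distribution $p$,
\begin{equation}\label{Z}
Z_\lambda=p+\lambda\int_0^\infty pK(r_t)V_t\,dt,\qquad
|Z_\lambda-pV_t|\leq2e^{-c\lambda A_t}.
\end{equation}
If $A_t>0$ for all $t>0$, then $Z_\lambda$ is determined up to $o(1)$, as
$\lambda\to\infty$, by an arbitrarily short initial piece of the path. In this sense we
also use $Z_\lambda$ for paths given only on a short interval. Define
\[
u_\lambda(r)=\EE_rZ_\lambda,\qquad
\Phi(\delta)=2^\varkappa\!\int_0^\delta(\delta-r)^\varkappa K(r)\,dr,\qquad
m(\delta)=2^\varkappa\!\int_0^\delta(\delta-r)^\varkappa a(r)\,dr .
\]
The generator of $r_t$ maps $\Phi$ to $K$ and $m$ to $a$.

\begin{lemma}\label{taub}
If $k\geq3$ and $\varkappa=1$, assume in addition that $a$ is comparable to a log-concave
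function on some interval $(0,r_0)$. For a distribution $p$, the following are equivalent:

{\rm(i)} $p\,\Phi(\delta)=o(m(\delta))$ as $\delta\downarrow0$;

{\rm(ii)} for the path starting at zero, $Z_\lambda\to p$ in probability as
$\lambda\to\infty$;

{\rm(iii)} $u_\lambda(0)\to p$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Assume (i). Fix $N>0$, define $\delta$ by $\lambda m(\delta)=N$, and let $\tau$ be the time
at which $r_t$ first reaches $\delta$. Then
$\eta:=\lambda\sup_{r\leq\delta}|p\Phi(r)|\to0$ as $\lambda\to\infty$. Put
$J_t=\lambda\int_0^tpK(r_s)\,ds$. The processes $A_t-m(r_t)$ and $J_t-\lambda p\Phi(r_t)$,
stopped at $\tau$, are martingales. Hence $\lambda\EE_rA_\tau\leq N$ and
$|\EE_rJ_\tau|\leq2\eta$ for $r\leq\delta$. By the Markov property, each component $J^l$
satisfies
\[
\EE_0(J^l_\tau)^2=2\,\EE_0\int_0^\tau(\EE_{r_t}J^l_\tau)\,dJ^l_t\leq8\eta N .
\]
Doob's inequality for the second martingale now shows that $\sup_{t\leq\tau}|J_t|\to0$ in
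$L^2$. Integrating by parts and using (\ref{contr}), we get
\[
|pV_\tau-p|=\Big|J_\tau V_\tau-\lambda\int_0^\tau J_tK(r_t)V_t\,dt\Big|
\leq(1+2/c)\sup_{t\leq\tau}|J_t| .
\]
The process $(1+c\lambda m(r_t))e^{-c\lambda A_t}$ is a supermartingale, so
$\EE_0e^{-c\lambda A_\tau}\leq1/(1+cN)$. By (\ref{Z}),
$\limsup_\lambda\EE_0|Z_\lambda-p|\leq2/(1+cN)$. This proves (ii), which in turn implies
(iii).

\smallskip
Assume (iii). We first derive an equation for $u_\lambda$. The functional $Z_\lambda$,
evaluated on the path shifted by $t$, equals $Z^{(t)}=Z_\lambda V_t^{-1}$. Thus
$dZ^{(t)}/dt=-\lambda Z^{(t)}K(r_t)$. Taking expectations, we obtain
$u_\lambda'=-\lambda u_\lambda K$ for $\varkappa=0$, and
$\frac12u_\lambda''=-\lambda u_\lambda K$ for $\varkappa=1$. Being bounded, $u_\lambda$ is
constant for $r\leq0$. So it solves
\begin{equation}\label{volt}
u(\delta)=u(0)-2^\varkappa\lambda\int_0^\delta(\delta-r)^\varkappa u(r)K(r)\,dr .
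\end{equation}
By Gronwall's inequality, every solution of (\ref{volt}) with complex $\lambda$ satisfies
$|u(\delta)|\leq|u(0)|e^{2|\lambda|m(\delta)}$.

Let $\Sigma$ be the sector $|\mathrm{Im}\,\lambda|<(c/4)\,\mathrm{Re}\,\lambda$. Applying
(\ref{dobr}) to the real and imaginary parts, we see that for $\lambda\in\Sigma$ the bound
(\ref{contr}) holds with the factor $2\exp(-cA_t\,\mathrm{Re}\,\lambda/2)$. By (\ref{Z}),
$u_\lambda(r)$ extends analytically to $\Sigma$ and is bounded there uniformly in $r$. The
extension still solves (\ref{volt}).

Take any sequence $\delta_j\downarrow0$. For $\zeta\in\mathbb C$, let $f_j(\zeta)$ be the
value at $\delta_j$ of the solution of (\ref{volt}) with $u(0)=p$ and
$\lambda=\zeta/m(\delta_j)$. These are entire functions, and
\[
|f_j(\zeta)|\leq e^{2|\zeta|},\qquad f_j(0)=p,\qquad
f_j'(0)=-p\,\Phi(\delta_j)/m(\delta_j).
\]
Along a subsequence they converge to an entire function $f$. To prove (i), it suffices to
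show that $f$ is constant. By (iii) and Vitali's theorem, $u_{\zeta/m(\delta_j)}(0)\to p$
for all $\zeta\in\Sigma$. The Gronwall bound then gives
$f_j(\zeta)-u_{\zeta/m(\delta_j)}(\delta_j)\to0$. Thus $f$ is bounded in $\Sigma$.

We use the Phragm\'en--Lindel\"of principle in the following form. If an entire function is
$O(\exp(C|\zeta|^\alpha))$ in a sector of opening less than $\pi/\alpha$, then it is bounded
in the sector by its supremum on the sides. There are three cases.

\smallskip
\emph{Case 1: $\varkappa=0$.} For $\lambda<0$, equation (\ref{volt}) is a forward Kolmogorov
equation, so $|f|=1$ on the negative axis. This axis divides the complement of $\Sigma$ into
two sectors of opening less than $\pi$. Hence $f$ is bounded, and so constant.

\smallskip
\emph{Case 2: $\varkappa=1$ and $a$ is comparable to a log-concave $\varphi$.} Put
$m_0(\delta)=2\int_0^\delta(\delta-r)\varphi(r)\,dr$. Integration from zero preserves
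log-concavity, so $m_0m_0''\leq(m_0')^2$. It follows that
$\frac12(m_0^s)''\geq s^2\varphi\,m_0^{s-1}$ for integers $s\geq1$. By induction, the $s$-th
term of the Picard series for (\ref{volt}) is at most $(C|\lambda|m_0(\delta))^s/(s!)^2$.
Therefore $|f(\zeta)|\leq\exp(C\sqrt{|\zeta|})$. The complement of $\Sigma$ has opening less
than $2\pi$, so $f$ is again constant.

\smallskip
\emph{Case 3: $\varkappa=1$ and $k=2$.} Now $wK=-aw$ for vectors $w$ with zero sum. Let $b$
be the first component of $pK$; then $|b|\leq a$. The first component of $Z_\lambda-p$ is
$\lambda\int_0^\infty b(r_t)e^{-\lambda A_t}dt$. It is bounded by
$|\lambda|/\mathrm{Re}\,\lambda$ in the whole right half-plane. Let $F$ be the first
component of the entire function $(f(\zeta)-p)/\zeta$. Applying Vitali's theorem in this
half-plane, we obtain
\begin{equation}\label{half}
|F(\zeta)|\leq1/\mathrm{Re}\,\zeta,\qquad\mathrm{Re}\,\zeta>0 .
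\end{equation}

Next we estimate $F$ on the negative axis. The solution of (\ref{volt}) with $u(0)=p$ has
the form $p+(\chi,-\chi)$, where $\chi''=2\lambda(a\chi-b)$ and $\chi(0)=\chi'(0)=0$. Hence
\[
\chi(\delta)=-2\lambda\int_0^\delta\psi_\lambda(r,\delta)\,b(r)\,dr,
\]
where $\psi_\lambda(r,\cdot)$ solves $\psi''=2\lambda a\psi$ with $\psi(r)=0$, $\psi'(r)=1$.
As a function of $\lambda$, it is entire of order at most $1/2$. By Hadamard's theorem,
\[
\psi_\lambda(r,\delta)=(\delta-r)\prod_{s\geq1}\big(1+\lambda/\Lambda_s(r,\delta)\big),
\]
where $\Lambda_1<\Lambda_2<\dots$ are the Dirichlet eigenvalues of
$-\psi''=2\Lambda a\psi$ on $[r,\delta]$. The minimax principle and the trace of the Green
operator give
\[
\Lambda_s(r,\delta)\geq\Lambda_s(0,\delta),\qquad
\sum_s\frac1{\Lambda_s(0,\delta)}=\frac2\delta\int_0^\delta r(\delta-r)a(r)\,dr
\leq m(\delta).
\]
So the numbers $\tau_{js}=1/(m(\delta_j)\Lambda_s(0,\delta_j))$ satisfy
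$\sum_s\tau_{js}\leq1$ and $\tau_{js}\leq1/s$. Passing to a subsequence, we may assume that
$\tau_{js}\to\tau_s$ for every $s$.

For $\zeta=-\sigma<0$, the modulus of the $s$-th factor in the product is at most
$\max(1,\sigma\tau_{js})$, which equals one for $s>\sigma$. Thus
$|\chi(\delta_j)|\leq\sigma\prod_{s\leq\sigma}(1+\sigma\tau_{js})$. Letting $j\to\infty$ and
using $\sum_s\tau_s\leq1$, we get
\[
|F(-\sigma)|\leq\prod_s(1+\sigma\tau_s)=e^{o(\sigma)},\qquad\sigma\to\infty .
\]
For $\eta>0$, the function $e^{\eta\zeta}F(\zeta)$ is therefore bounded on the ray
$(-\infty,1]$. By (\ref{half}), it is bounded by $e^\eta$ on the line
$\mathrm{Re}\,\zeta=1$. We apply the Phragm\'en--Lindel\"of principle to the two quadrants
and then to the half-plane $\mathrm{Re}\,\zeta\leq1$, and find that it is bounded by
$e^\eta$ there. Letting $\eta\downarrow0$, we see that $F$ is bounded in the plane. By
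(\ref{half}), $F=0$.
\end{proof}

We turn to the comparison with a chain on $n$ states. Let $Q_*$ be a generator with ergodic
classes $R_1,\dots,R_k$ and invariant distributions $(\nu_i)_{i\in R_l}$. For a vector
$\rho$ and a generator $Q'$, put
\[
\hat\rho_l=\sum_{i\in R_l}\rho_i,\qquad
\hat Q'_{ll'}=\sum_{i\in R_l,\,j\in R_{l'}}\nu_iq'_{ij}.
\]
Only the rates between different classes contribute to $\widehat{\rho Q'}$, and each of them
is at most $C|\hat Q'|$. Hence
\begin{equation}\label{lump}
|\widehat{\rho Q'}-\hat\rho\,\hat Q'|\leq C\,|\hat Q'|\,
\max_{l}\max_{i\in R_l}|\rho_i-\hat\rho_l\nu_i| .
\end{equation}

\begin{lemma}\label{reduce}
For each $\eta>0$ there is $\theta>0$ with the following property. Let $r_s$,
$0\leq s\leq s_0$, be a continuous path with $A_s>0$ for $s>0$. Let the distributions
$\rho^\lambda(s)$ solve $-\dot\rho=\lambda\rho\,Q_{\lambda,s}$ on $[0,s_0]$, where the
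generators $Q_{\lambda,s}$ satisfy
\begin{equation}\label{close}
|Q_{\lambda,s}-Q_*|\leq\theta,\qquad|\hat Q_{\lambda,s}-K(r_s)|\leq\theta\,a(r_s).
\end{equation}
Then $\limsup_{\lambda\to\infty}|\hat\rho^\lambda(0)-Z_\lambda|\leq\eta$.
\end{lemma}

\begin{proof}
Given $\gamma\in(0,1)$, choose $L\geq1$ so that $e^{LQ_*}$ is within $\gamma$ of its limit
as $L\to\infty$, and take $\theta=\gamma/L$. For large $\lambda$ and $s\leq s_0/2$, we have
$|\rho(s)-\rho(s+L/\lambda)e^{LQ_*}|\leq\gamma$. So the maximum in (\ref{lump}) is at most
$C\gamma$. Hence $-d\hat\rho/ds=\lambda\hat\rho K(r_s)+\lambda w_s$, where $w_s$ has zero
sum and $|w_s|\leq C\gamma a(r_s)$. By (\ref{contr}),
\[
|\hat\rho(0)-\hat\rho(s_0/2)V_{s_0/2}|=\Big|\lambda\int_0^{s_0/2}w_sV_s\,ds\Big|
\leq C\gamma/c .
\]
It remains to apply (\ref{Z}) and to take $\gamma$ small.
\end{proof}

The last lemma relates condition (i) to (C).

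\begin{lemma}\label{equiv}
Assume {\rm(B0)} and {\rm(B1)}. Fix $y\in\Gamma$ and take $Q_*=Q(y)$. For a distribution
$\overline\pi$ on $\{1,\dots,k\}$, the vectors $\mu^\delta(y)$ have a limit with class sums
$\overline\pi$ if and only if $\overline\pi\,\hat Q^\delta(y)=o(|\hat Q^\delta(y)|)$ as
$\delta\downarrow0$.
\end{lemma}

\begin{proof}
A scalar multiple of $Q^\delta$ tends to $Q(y)$, so
$\mu^\delta_i-\hat\mu^\delta_l\nu_i\to0$ for $i\in R_l$. By (\ref{lump}),
$\hat\mu^\delta\hat Q^\delta=o(|\hat Q^\delta|)$. By (B1), the bound (\ref{dobr}) applies to
$\hat Q^\delta$ with $c$ independent of $\delta$. Thus $|w\hat Q^\delta|$ is comparable to
$|w|\,|\hat Q^\delta|$ for $w$ with zero sum. Take $w=\hat\mu^\delta-\overline\pi$.
\end{proof}

\section{Convergence of the fast-slow process}

\subsection{The case with no diffusion}

We exclude initial points over $\Gamma$. A process that starts there keeps its initial
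class forever, and this class is not recorded by $h(x)$.

\begin{theorem}\label{nodiff}
Let $\varkappa=0$ and assume {\rm(B0)--(B3)}. The laws of $h(X_t)$ under $\PP^\eps$ converge
weakly in $C([0,\infty),S)$ for every initial point $(i,z)$ with $z\notin\Gamma$ if and only
if {\rm(C)} holds. The limit is then the flow on $S$ with weights $\overline\pi$.
\end{theorem}

\begin{proof}
The paths are uniformly Lipschitz, so the laws are tight. For each $j$, the process
$\eps\one_{\{\xi_t=j\}}-\int_0^tq_{\xi_sj}(z_s)\,ds$ is a martingale with variance
$O(\eps)$. Hence every limiting occupation density of $\xi_t$ is invariant for $Q(z_t)$ at
almost all times. By (B3), the slow variable crosses $\Gamma$ transversally and never leaves
$G$. Thus every limit point follows $\overline v_0$ until it reaches $\Gamma$, and then
follows one of the fields $\overline v_l$. The only question is whether the law of the class
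at the crossing time converges.

Suppose that the trajectory of $\overline v_0$ ends at $y\in\Gamma$. Every $y$ arises in
this way: solve the equation backward for a fixed short time from points of $D$ tending to
$y$, and take a convergent subsequence.

Fix a small $s_0>0$. With probability tending to one, the process reaches the level $r=s_0$
within distance $Cs_0$ of $y$; condition on this event. From then on, $r(z_t)$ decreases at
a speed bounded from below, and the path stays within distance $C's_0$ of $y$ until it
crosses $\Gamma$. Let $\rho^\lambda(s)$ be the law of $\xi$ at the level $r=s$. Then
$-\dot\rho=\lambda\rho\,Q_{\lambda,s}$, where the $(i,j)$ entry of $Q_{\lambda,s}$ is the
conditional expectation of $q_{ij}(z)/v^\perp_i(z)$ at that level, given $\xi=i$. (If
$\rho_i(s)=0$, take $z=(y,s)$.)

Let $Q_*=(q_{ij}(y)/v^\perp_i(y))$. Its invariant distribution on $R_l$ is
$\nu_iv^\perp_i/\overline v^\perp_l$, evaluated at $y$. For small $r>0$, put
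\[
K_{ll'}(r)=\frac1{\overline v^\perp_l(y)}\sum_{i\in R_l,\,j\in R_{l'}}\nu_i(y)\,q_{ij}(y,r),
\]
and continue $K$ as a constant for larger $r$. Condition (\ref{doeb}) follows from (B1).
By continuity and (B2), condition (\ref{close}) holds with $r_s=s$ and any given $\theta$,
once $s_0$ is small. By Lemma~\ref{reduce}, the law of the class at the crossing time is
$Z_\lambda+o(1)$.

By Lemma~\ref{taub}, this law tends to $p$ if and only if $p\,\Phi(\delta)=o(m(\delta))$.
By Lemma~\ref{equiv}, this means that $\mu^\delta(y)$ has a limit whose class sums are
proportional to $p_l/\overline v^\perp_l(y)$. This is (C) at the point $y$, together with
(\ref{branch}).
\end{proof}

\subsection{The case with diffusion}

\begin{theorem}\label{general}
Let $\varkappa=1$ and $d\geq1$. Let $Q$ and $v$ be bounded and Borel, and assume {\rm(A)}.
For every initial point, the law of {\rm(\ref{obs})} under $\PP^\eps$ converges in total
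variation to its law under the measure $\PP$ of {\rm(\ref{law})}. Under $\PP$, the process
$Y_t=h(X_t)$ is a homogeneous Markov process on $S$.

If {\rm(B0)} also holds, the laws of $h(X_t)$ converge weakly in $C([0,\infty),S)$ to the
diffusion on the open book with weights $\overline\pi_l=\sum_{i\in R_l}\mu_i$.
\end{theorem}

\begin{proof}
Lemma~\ref{adiab} applies to every continuous path, so both statements on convergence follow
from Lemma~\ref{drift}. In particular, the transition functions of $X_t$ converge in total
variation for every initial point. By dominated convergence, the product formula for the
finite-dimensional distributions passes to the limit. So $X_t$ is a homogeneous Markov
process under $\PP$. By the last assertion of Lemma~\ref{adiab} and by (\ref{law}), the law
of $(X_t)_{t>0}$ depends on $x$ only through $h(x)$. Hence $h(X_t)$ is Markov as well.
\end{proof}

\begin{theorem}\label{diff}
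Let $\varkappa=1$ and assume {\rm(B0)--(B2)}. The laws of $h(X_t)$ under $\PP^\eps$ converge
weakly in $C([0,\infty),S)$ for every initial point if and only if {\rm(C)} holds. The limit
is then the diffusion on $S$ with weights $\overline\pi$, and the law of {\rm(\ref{obs})}
converges in total variation.
\end{theorem}

\begin{proof}
For $y\in\Gamma$, take $Q_*=Q(y)$ and $K(r)=\hat Q(y,r)$, continued as a constant beyond
some small $r>0$. By continuity and (B2), the generators $Q(z)$ satisfy (\ref{close}), with
$r(z)$ in place of $r_s$, for all $z$ in a small ball around $y$.

\emph{Sufficiency.} By Lemma~\ref{drift}, we need to show that $U^\eps(s,t)$ tends in
probability to (\ref{book}). Lemma~\ref{adiab} applies on every closed time interval that
the path spends in $D$, and on every one that it spends in $G$. This settles the first two
cases of (\ref{book}). In the third case it remains to show that the conditional law of the
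class at time $g$ tends to $\overline\pi(z_g)$. By Lemma~\ref{reduce} with $y=z_g$, this law
is $Z_\lambda+o(1)$, where $Z_\lambda$ is evaluated on the path $u\mapsto r(z_{g-u})$.

Convergence in probability is preserved under an absolutely continuous change of measure.
We may therefore replace the path reversed at time $t$ by a Wiener process. Then $t-g$ is
its first entrance time into $D$. By the strong Markov property, given $y$, the path
$z_{g-u}$ is a Wiener process starting at $y$. Until it leaves a small ball, $r(z_{g-u})$ is
a one-dimensional Wiener process with a bounded drift, and the Girsanov theorem removes the
drift. Lemmas~\ref{equiv} and \ref{taub} now give $Z_\lambda\to\overline\pi(y)$ in
probability.

\emph{Necessity.} Start the slow variable at $y\in\Gamma$, and let
$\alpha^\eps_l(t)=\PP^\eps(r(z_t)<0,\ \xi_t\in R_l)$. Since the Girsanov densities are
bounded in $L^2$, the weak limit gives probability zero to $\{z_t\in\Gamma\}$. So
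$\alpha^\eps_l(t)$ converges as $\eps\downarrow0$, for each $t>0$.

As $t\downarrow0$, the total variation distance between $\PP^\eps$ and $\tilde\PP^\eps$ on
$\cF_t$ tends to zero uniformly in $\eps$. Under $\tilde\PP^\eps$, the path stays in any
given ball around $y$ with probability tending to one, and the law of $(r(z_s))_{s\leq t}$
approaches the Wiener measure in total variation. Lemma~\ref{reduce} therefore gives
\[
\lim_{t\downarrow0}\limsup_{\eps\downarrow0}
\big|\alpha^\eps(t)-\EE\,(Z_\lambda\one_{\{W_t<0\}})\big|=0 .
\]
Here $W$ is a one-dimensional Wiener process, $g$ is its last zero before $t$, and
$Z_\lambda$ is evaluated on the path $u\mapsto W_{g-u}$.

Given $g$ and the sign of $W_t$, this path is a Brownian bridge of length $g$. Its law on
$[0,s_0]$ approaches the Wiener measure in total variation as $s_0\downarrow0$. By
(\ref{Z}), the expectation above is $\frac12u_\lambda(0)+o(1)$ for each fixed $t$. It
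follows that $u_\lambda(0)$ has a limit. Lemmas~\ref{taub} and \ref{equiv} give (C) at the
point $y$.
\end{proof}

The log-concavity in (B1) was used only for the necessity in Theorem~\ref{diff} with
$k\geq3$. We do not know whether it can be removed there.

\subsection{Examples}

Let $d=1$, $G=[0,\infty)$ and $v\equiv1$. We specify the rates for small $r=-z>0$. First
take $n=k=2$; the conclusions hold for both values of $\varkappa$.

(a) If $q_{12}=r$ and $q_{21}=r^2$, the processes converge with $\overline\pi=(0,1)$,
although neither (\ref{same}) nor (A) holds.

(b) If $q_{12}=r$ and $q_{21}=r(2+\sin(1/r))$, then $\mu(z)$ has no limit at zero. The
processes still converge, with $\overline\pi=(2/3,1/3)$.

(c) If $q_{12}=e^{-1/r}$ and $q_{21}=e^{-1/r}(2+\sin\log r)$, then
$\mu^\delta_1/\mu^\delta_2=2+\sin\log\delta+o(1)$, and the processes do not converge. The
rates are infinitely smooth and $\mu$ is bounded away from zero. So continuity cannot be
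omitted from (A).

\medskip
Finally, we show that (B1) cannot be omitted from Theorem~\ref{nodiff}. Let $n=k=3$ and
$\varkappa=0$. Put $s=\sin(1/r)$, $b=\frac12\sin\log\log(1/r)$, and
\[
q_{12}=r(1+s/2),\quad q_{21}=r(1-s/2),\quad q_{13}=r^{10}(1+bs),\quad q_{31}=r^{10},\quad
q_{23}=q_{32}=0 .
\]
The oscillating terms are negligible in $Q^\delta$, so (C) holds with $\pi=(1/3,1/3,1/3)$.

Let $\rho(r)$ be the law of $\xi$ at the level $r$, and let $r_\lambda=\lambda^{-1/11}$. The
function $w=\rho_1-(1-\rho_3)(2-s)/4$ satisfies
$-w'=-2\lambda rw+O(\lambda r^{10}+r^{-2})$. Hence $w\to0$ uniformly for $r/r_\lambda$ in
compact subsets of $(0,\infty)$. On these sets, $b(r)=b(r_\lambda)+o(1)$ and
\[
-\rho_3'=\lambda r^{10}\Big(\tfrac14(1+bs)(2-s)(1-\rho_3)-\rho_3+o(1)\Big).
\]
In the variable $r/r_\lambda$, the functions $\rho_3$ are locally uniformly Lipschitz, so
the oscillating coefficient may be replaced by its mean $(4-b)/8$. The resulting equation
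forgets its data as $r/r_\lambda$ decreases from large values. Also,
$|\rho_3(r)-\rho_3(0)|\leq C(r/r_\lambda)^{11}$. Therefore
\[
\rho_3(0)=\frac{4-b(r_\lambda)}{12-b(r_\lambda)}+o(1),
\]
which has no limit as $\lambda\to\infty$.

\end{document}
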